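\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sk}{{\mathcal S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On distinct distances in Minkowski space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $N>1$ points in the Minkowski space-time $\R^{1,3}$ either lie in a null hyperplane or determine $\Omega(\sqrt{N/\log N})$ distinct Minkowski distances. The exponent $1/2$ is optimal. In contrast with the Euclidean space $\R^4$, a logarithmic loss is unavoidable, and any improvement of our bound would improve the Guth--Katz bound in the Euclidean plane.

The proof turns equal distances into intersections of flats in the isometry group. Null planes and null hyperplanes can carry far too many points for the resulting incidence problem to be non-degenerate. We show that the pairs of points responsible for this can be singled out and discounted, as Roche-Newton and Rudnev did in the Minkowski plane.
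\end{abstract}

\maketitle

\section{Introduction}

This paper settles, up to a logarithmic factor, the Erd\H os distance problem in the space-time $\R^{1,3}$. This is the space $\R^4$ with the form
$$\langle x,y\rangle=x_0y_0-x_1y_1-x_2y_2-x_3y_3,\qquad q(x)=\langle x,x\rangle .$$
For a finite set $P$ of $N>1$ points, the set of squared Minkowski distances is
$$\Delta(P)=\{q(x-y):\,x,y\in P\}.$$
We write $X\ll Y$, $Y\gg X$, $X=O(Y)$ or $Y=\Omega(X)$ if $X\leq CY$ for an absolute constant $C$. A line, plane or hyperplane is called {\em null} if $q$ is degenerate on its direction space, and null lines are called {\em rays}.

Our estimate is
\begin{equation}\label{main}
|\Delta(P)|\gg\sqrt{\frac{N}{\log N}},
\end{equation}
unless $P$ lies in a null hyperplane. Some such exception is needed. Distances in a null hyperplane do not change when points slide along its rays, so the problem there is the Euclidean planar one, with arbitrary multiplicities.

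The integer grid determines $O(\sqrt N)$ distances, so the exponent in \eqref{main} is sharp. The logarithm cannot be removed altogether. Choose coordinates $(s,t,v)\in\R\times\R\times\R^2$ in which $q=st-|v|^2$. Take a non-collinear set $P_0\subset\R^2$ of $n$ points, let $T=\{-|v-v'|^2:\,v,v'\in P_0\}$, and put
$$P=\{(-\tau-|v|^2,\,0,\,v):\ v\in P_0,\ \tau\in T\}\cup\{(0,1,0)\}.$$
This set spans the space, has $n|T|+1$ points, and $\Delta(P)=T$. If $P_0$ is a square grid, then $|\Delta(P)|\ll \sqrt N/(\log N)^{1/4}$. For arbitrary $P_0$, the estimate \eqref{main} gives $|T|\gg n/\log n$, which is the theorem of Guth and Katz. So \eqref{main} cannot be improved without improving their theorem.

The estimate also has a Euclidean meaning. Represent an oriented sphere in $\R^3$ by its signed radius and its centre. Then $-q(x-y)$ is the squared tangential distance between two spheres. Hence $N$ oriented spheres, not all touching one oriented plane, determine $\Omega(\sqrt{N/\log N})$ tangential distances.

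\medskip
The distance problem goes back to Erd\H os, \cite{E}. In the Euclidean plane it was solved, up to a logarithm, by Guth and Katz, \cite{GK}, within the framework of Elekes and Sharir, \cite{ES}. Roche-Newton and Rudnev, \cite{RR}, did the same for the Minkowski plane. There the non-concentration hypothesis of the Guth--Katz incidence theorem fails. Their idea was that it fails only because of null configurations, which can be identified and left out of the count. Other two-dimensional geometries are treated in \cite{RS} and \cite{SZ}.

In higher dimensions the reduction to incidences of flats is due to Bardwell-Evans and Sheffer, \cite{BS}. Tidor, Yu and Zakharov, \cite{TYZ}, recently proved the bound $N^{2/3-o(1)}$ in Euclidean $\R^3$, and the preprint \cite{OAI} proves $\Omega_d(N^{2/d})$ in Euclidean $\R^d$ for all $d\geq3$. These proofs use that the metric is definite, and the example above shows that the theorem of \cite{OAI} is false in $\R^{1,3}$. The best bound in space-time that we are aware of comes from passing twice to a bisector and applying the planar theorems. It has exponent $1/3$.

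\begin{theorem}\label{thm}
If a set $P\subset\R^{1,3}$ of $N>1$ points is not contained in a null hyperplane, then $|\Delta(P)|\gg\sqrt{N/\log N}$.
\end{theorem}

A flat on which $q$ is degenerate lies in a null hyperplane. So it suffices to prove the following version.

\addtocounter{theorem}{-1}
\renewcommand{\thetheorem}{\arabic{theorem}'}
\begin{theorem}\label{thmp}
Let $P\subset\R^{1,3}$ be a set of $N$ points such that $q$ is non-degenerate on the affine span of $P$. If $|\Delta(P)|=M$, then $N\ll M^2\log(2M)$.
\end{theorem}
\renewcommand{\thetheorem}{\arabic{theorem}}

We use two results from combinatorial geometry. The first is the only source of the logarithm.

\begin{theorem}[Guth--Katz \cite{GK}, Roche-Newton--Rudnev \cite{RR}]\label{planar}
A set of $n>1$ points in the Euclidean plane, or in $\R^{1,1}$ and not on one ray, determines $\Omega(n/\log n)$ distinct distances.
\end{theorem}

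The second consists of the Szemer\'edi--Trotter theorem, \cite{ST}, and the incidence form of \cite[Theorem 4.5]{GK}. Both extend to $\R^4$ by a generic projection.

\begin{theorem}\label{inc}
Consider $N$ points in $\R^4$.

(i) For $k\geq2$, there are $O(N^2/k^3+N/k)$ lines containing $k$ or more of them.

(ii) If at most $B\geq2$ of some $L$ lines lie in any plane, then the number of incidences between the points and the lines is
$$O(N^{1/2}L^{3/4}+N^{2/3}L^{1/3}B^{1/3}+N+L).$$
\end{theorem}

\medskip
Here is an outline of the proof. We bound from above the number of quadruples of points with equal distances. Each pair $(x,y)\in P\times P$ defines a six-dimensional flat in the ten-dimensional isometry group, and equal distances correspond to intersecting flats. We find a polynomial of degree about $\sqrt N$ which vanishes on a random sample of the flats but not on all of them. It then limits the number of flats that can meet one particular flat.

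This sampling scheme is taken from \cite{OAI}, and so is the use of isosceles triangles in Lemma \ref{count}. Proposition \ref{conc} is a variant of the concentration theorem of \cite{OAI}, which builds on \cite{TYZ} and on the work of Walsh, \cite{W}. We give a short proof of the form we need. The ``sparse cones'' theorem, which is the central part of \cite{OAI}, is not used: in dimension four it can be replaced by Theorem \ref{planar}.

The scheme requires that planes contain few points, and that few pairs $(x,y)$ be related by a single, possibly degenerate, isometry. In space-time both requirements fail, the first in null planes and the second in null hyperplanes. The main new step, Proposition \ref{graph}, carries out the idea of \cite{RR} in this setting. It discounts the offending pairs of points and keeps a positive proportion of all pairs.

The argument is specific to dimension four. We expect the exponent $2/d$ in $\R^{1,d-1}$ for $d=3$ and $d\geq5$ as well, but do not prove it.

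\section{Proof of Theorem \ref{thmp}}

Varieties are complex, and the degree of a reducible variety is the sum of the degrees of its components.

We recall some elementary geometry. A null hyperplane is a translate of $e^\perp$, where $e\ne0$ and $q(e)=0$. The form $q$ descends to a definite form on the plane $e^\perp/\R e$, so the only null vectors in $e^\perp$ are the multiples of $e$. It follows that each ray lies in exactly one null hyperplane, and that points at pairwise zero distance lie on one ray. Two distinct null hyperplanes are parallel or meet in a plane on which $q$ is definite.

\subsection{Points on flats}
Set $\Pi=C_0M\log(2M)$, where $C_0$ is a large absolute constant.

\begin{lemma}\label{flats}
(i) An irreducible variety $W$ of dimension $j$ in $\C^4$ (respectively $\C^8$) contains at most $(2M)^j\deg W$ points of $P$ (respectively $P\times P$).

(ii) A non-null plane contains at most $\Pi$ points of $P$.

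(iii) A hyperplane contains $O(M\Pi)$ points of $P$.
\end{lemma}

\begin{proof}
(i) Choose an affine basis $p_0,\ldots,p_k\in P$ of the span of $P$. By non-degeneracy, the quadratic functions $q(x-p_l)$ separate the points of $P$, and each takes at most $M$ values on $P$. If $W$ contains two points of $P$, one of these functions is non-constant on $W$. Intersect $W$ with its $M$ level sets, and use B\'ezout's theorem and induction on $j$. For $P\times P$ use the same functions of both coordinates.

(ii) This follows from Theorem \ref{planar}, or from (i) if the points lie on a ray.

(iii) In a null hyperplane the points lie on at most $\Pi$ rays, by the Euclidean case of Theorem \ref{planar}. Each ray has at most $2M$ points.

Now let a non-null hyperplane contain $n$ points. By the Cauchy--Schwarz inequality, at least $n^3/M$ triples $(p,x,y)$ of them satisfy $q(x-p)=q(y-p)$. If $q(x-y)\neq0$, then $p$ lies in the bisector of $x$ and $y$ within the hyperplane, which is a non-null plane. There are at most $n^2\Pi$ such triples. If $q(x-y)=0$ and $x\neq p$, then $y-x$ is a null vector orthogonal to $x-p$, so $y$ lies on one of at most two rays through $x$. There are at most $4Mn^2$ such triples, and at most $n^2$ with $x=p$. Thus $n\ll M\Pi$.
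\end{proof}

Suppose that Theorem \ref{thmp} is false. Then there is a sequence of sets $P$ with
\begin{equation}\label{regime}
\frac{N}{M\Pi}\to\infty .
\end{equation}
From now on $P$ is a late term of this sequence, and $o(\cdot)$ refers to it. In particular $M^2=o(N)$ and $\Pi\leq N^{1/2+o(1)}$, and every hyperplane contains $o(N)$ points of $P$. Put
$$K=\Pi+\sqrt N,\qquad R=\sqrt{N\Pi},\qquad D=\lceil\sqrt N\,\rceil .$$

\subsection{Admissible quadruples}
The first proposition says which pairs of points are kept.

\begin{proposition}\label{graph}
There is a graph $G$ on $P$ with $\Omega(N^2)$ edges, such that for each $x\in P$ the set $P_x$ of its neighbours has the following properties.

(a) Every line through $x$ contains $O(1)$ points of $P_x$.

(b) Every plane through $x$ contains $O(K)$ points of $P_x$.

(c) If a null hyperplane $H$ through $x$ meets $P_x$, then $|H\cap P|\leq 2R$, and every ray in $H$ which meets $P_x$ contains $O(R^{1/3})$ points of $P$.
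\end{proposition}

Call $(x,x',y,y')$ an {\em admissible quadruple} if $x'\in P_x$, $y'\in P_y$ and $q(x'-x)=q(y'-y)$. Let $\mathcal Q$ be the number of admissible quadruples. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\mathcal Q\gg N^4/M .
\end{equation}

\begin{proposition}\label{quad}
One has $\mathcal Q\ll N^3K$.
\end{proposition}

Together with \eqref{CS} this gives $N\ll M\Pi+M\sqrt N$, contrary to \eqref{regime}. So Theorem \ref{thmp} follows from Propositions \ref{graph} and \ref{quad}.

\subsection{Isometries}
For $n\in\{4,5\}$, let $\Sk_n$ be the space of complex skew-symmetric $n\times n$ matrices. Put $r=n-1$ and $m=\binom r2$, so that $\dim\Sk_n=m+r$. Consider the quadric
$$\Sigma_n=\{[a:b]\in\PP^{2n-1}:\ a,b\in\C^n,\ a\cdot b=0\}$$
of dimension $2r$, where the dot is the standard bilinear product. Let $\Sigma_n^\circ$ be its open subset $a\neq0$. Each $\xi=[a:b]\in\Sigma_n^\circ$ defines an $m$-dimensional affine flat
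$$F_\xi=\{Z\in\Sk_n:\ Za=b\}.$$

Identify $\R^{1,3}$ with a real subspace of $\C^4$ by $x\mapsto(x_0,ix_1,ix_2,ix_3)$, so that $q(x)=x\cdot x$. Fix $\rho\in SO(4,\C)$, and for $z=(x,y)\in P\times P$ put
$$\alpha=\rho y+x,\qquad\beta=\rho y-x,\qquad \xi(z)=[(\alpha,1):(\beta,-\alpha\cdot\beta)]\in\Sigma_5^\circ .$$
We take $\rho$ generic, so that distinct $z$ have distinct $\alpha$. Write $F_z$ for $F_{\xi(z)}$. In block form,
$$F_z=\left\{\begin{pmatrix}Z&c\\-c^T&0\end{pmatrix}:\ Z\in\Sk_4,\ Z\alpha+c=\beta\right\}.$$
In Cayley's coordinates $(Z,c)$ on the complex isometry group, these are the isometries taking $x$ to $\rho y$. We identify $F_z$ with $\Sk_4$ by means of the block $Z$.

For another pair $z'=(x',y')$ one has
\begin{equation}\label{polar}
(\alpha'-\alpha)\cdot(\beta'-\beta)=q(y'-y)-q(x'-x).
\end{equation}
The points $\xi(z),\xi(z')$ are orthogonal with respect to the quadric precisely when this quantity is zero. In that case, for $z'\neq z$, the intersection $F_z\cap F_{z'}$ is the flat in $\Sk_4$ with the parameter
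\begin{equation}\label{local}
[\alpha'-\alpha:\beta'-\beta]\in\Sigma_4^\circ .
\end{equation}

We need to know how many flats can lie in a given variety.

\begin{proposition}\label{conc}
Let $A\geq1$, let $D$ be a positive integer, and let $X\subset\Sigma_n^\circ$ be a finite set such that

(i) each irreducible $W\subset\Sigma_n$ of dimension $j<r$ contains at most $AD^j\deg W$ points of $X$,

(ii) each $r$-dimensional linear subspace of $\Sigma_n$ contains at most $AD^{r-1}$ points of $X$.

Let $V_0$ be a hypersurface of degree at most $D$ in $\Sk_n$, or let $V_0=\Sk_n$ and $|X|\leq AD^r$. Then each irreducible $V\subseteq V_0$ of dimension $m+i$ contains $O(AD^i\deg V)$ of the flats $F_\xi$, $\xi\in X$.
\end{proposition}

For a subset $E$ of $\Sk_n$, let $h_E(t)$ be the dimension of the space of restrictions to $E$ of polynomials of degree at most $t$. The {\em $t$-envelope} of $E$ is the common zero set of the polynomials of degree at most $t$ that vanish on $E$. It has the same value of $h(t)$ as $E$. Chardin's inequality, \cite{C}, says that for irreducible $V$ of dimension $k$,
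\begin{equation}\label{chardin}
h_V(t)\leq\deg V\binom{t+k}{k}.
\end{equation}
The next lemma is known in various forms, see \cite{CP}, \cite{TYZ}.

\begin{lemma}\label{hilb}
Let $V\subseteq\Sk_n$ be a union of $k$-dimensional irreducible components of the zero set of some polynomials of degree at most $t$, where $t\geq1$.

(i) One has $h_V(t)\gg t^k\deg V$.

(ii) If $V$ is irreducible, there are polynomials of degree $O(t)$ vanishing on $V$ whose differentials span the conormal space at a generic point of $V$.
\end{lemma}

Proposition \ref{conc} and Lemma \ref{hilb} are proved in Section \ref{last}, independently of the rest of the argument.

\subsection{Proof of Proposition \ref{graph}}
We discard ordered pairs of points in three steps, at most $N^2/10$ in each. The graph $G$ consists of the pairs of distinct points which survive in both orders, so it has $\Omega(N^2)$ edges.

\medskip
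(a) Discard the pairs spanning a line with more than $k_0$ points of $P$. No line has more than $2M$ points. By Theorem \ref{inc}(i) and dyadic summation, there are $O(N^2/k_0+NM)$ such pairs. This is acceptable if $k_0$ is a large constant.

\medskip
(b) Non-null planes satisfy (b) by Lemma \ref{flats}(ii). Null planes are treated separately for each $x\in P$. As long as some null plane through $x$ contains at least $15\sqrt N$ unmarked points of $P\setminus\{x\}$, mark these points, and for each of them, say $y$, denote that plane by $\pi(x,y)$. At most $\sqrt N/15$ planes are used for each $x$. Discard the pairs $(x,y)$ with $y$ marked. This ensures (b).

Suppose that more than $N^2/10$ pairs were discarded. By the Cauchy--Schwarz inequality, there are at least $N^3/100$ triples $(x,x',y)$ for which both $\pi(x,y)$ and $\pi(x',y)$ are defined. If these planes meet only at $y$, they determine $y$, so this happens for at most $N^3/225$ triples. Hence for $\Omega(N^3)$ triples the two planes share a line through $y$.

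By the Cauchy--Schwarz inequality again, there are $\Omega(N^4)$ quadruples $(x,x',x'',y)$ such that $\pi(x,y)$ shares a line through $y$ with each of $\pi(x',y)$ and $\pi(x'',y)$. The last two planes coincide for only $o(N^4)$ quadruples, since a plane contains $o(N)$ points. So there are $\Omega(N)$ points $y$ with the following property. There exist distinct null planes $\pi',\pi''$ through $y$, and $\Omega(N)$ points $x\in P$, each lying on a null plane $\pi$ which shares a line through $y$ with both $\pi'$ and $\pi''$.

Fix such a $y$ and take it as the origin. The Gram determinant
$$g(v,w)=q(v)q(w)-\langle v,w\rangle^2$$
vanishes for any two vectors in a null plane. There are two cases.

{\sf Case 1:} $\pi'\cap\pi''$ is a line $\R v$. Then $\pi$ lies in the hyperplane $\pi'+\pi''$ or contains $v$. In the latter event $g(v,x)=0$. This is a non-zero quadratic form in $x$.

{\sf Case 2:} $\pi'\cap\pi''=\{0\}$. Write $x=v+w$ with $v\in\pi'$, $w\in\pi''$. Since $\pi$ is the sum of its intersections with $\pi'$ and $\pi''$, both $v$ and $w$ lie in $\pi$. So $g(v,w)=0$. This is a quartic form in $x$, and it is not zero. Indeed, if $v$ is a non-zero null vector of $\pi'$, then $v^\perp$ contains $\pi'$, hence does not contain $\pi''$, and $g(v,w)=-\langle v,w\rangle^2$.

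In both cases, $y$ is a vertex of an irreducible cone of degree at most $4$ containing $\Omega(N)$ points of $P$. This cone is not a hyperplane, since hyperplanes contain $o(N)$ points. By Lemma \ref{flats}(i), two distinct such cones share $O(M^2)=o(N)$ points of $P$. So there are only $O(1)$ such cones in all. The vertices of each form a flat of dimension at most two, which contains $o(N)$ points of $P$. This contradicts the existence of $\Omega(N)$ points $y$.

\medskip
(c) Call a null hyperplane {\em rich} if it contains more than $2R$ points of $P$. Two null hyperplanes share at most $\Pi$ points, so $t$ rich ones cover at least $2Rt-\binom t2\Pi$ points. For $t=\lceil\sqrt{N/\Pi}\,\rceil$ this exceeds $N$. Thus there are at most $\sqrt{N/\Pi}$ rich hyperplanes, and by inclusion--exclusion
$$\sum_{H\ \mathrm{rich}}|H\cap P|\leq 2N .$$
Each term is $o(N)$. So only $o(N^2)$ pairs lie in a common rich hyperplane, and we discard them.

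Call a ray {\em long} if it contains at least $s=C_1R^{1/3}$ points of $P$, where $C_1$ is a large constant. Any plane contains at most $\Pi$ long rays. In a non-null plane this holds because each of its at most $\Pi$ points of $P$ lies on at most two of its rays. The rays of a null plane are the points of a Euclidean line, so at most $2M$ of them meet $P$.

Let $I$ be the number of incidences between $P$ and the long rays. Theorem \ref{inc}(ii), with $L\leq I/s$ and $B=\Pi$, gives
$$I\ll \frac{N^2}{s^3}+N\sqrt{\frac{\Pi}{s}}+N .$$
Discard $(x,y)$ if $y$ lies on a long ray whose null hyperplane contains $x$ and is not rich. Since $\Pi\leq N^{1/2+o(1)}$, we have $R\leq N^{3/4+o(1)}$ and $\sqrt{\Pi/s}\leq N^{1/8+o(1)}$. So the number of these pairs is at most
$$2RI\ll C_1^{-3}N^2+N^{15/8+o(1)} .$$
This is acceptable for large $C_1$, and (c) holds. \qed

\subsection{Proof of Proposition \ref{quad}}
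Call $z=(x,y)$ and $z'=(x',y')$ {\em neighbours} if $(x,x',y,y')$ is admissible. This defines a graph on $P\times P$. It has a non-empty induced subgraph, with vertex set $X$, whose minimum degree is
$$\delta\geq\frac{\mathcal Q}{2N^2}\gg N^{3/2}.$$
We must show that $\delta\ll NK$.

Fix $z$. For a neighbour $z'$ write $u=x'-x$ and $w=y'-y$. Its parameter \eqref{local} is the image of $[u:w]$ under an invertible linear map. We first check the hypotheses of Proposition \ref{conc} for these parameters.

\begin{lemma}\label{count}
Let $W\subset\Sigma_4$ be irreducible, and let $\nu(W)$ be the number of neighbours of $z$ whose parameter lies in $W$.

(i) If $W$ is a point, then $\nu(W)\ll1$.

(ii) If $W$ has dimension $j\in\{1,2\}$, then $\nu(W)\ll KM^{j-1}\deg W$.

(iii) If $W$ is a three-dimensional linear subspace, then $\nu(W)\ll KD$.
\end{lemma}

\begin{proof}
Part (i) follows from property (a).

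For (ii), let $U$ and $U'$ be the real spans of the vectors $u$ and $w$, respectively, over the neighbours counted by $\nu(W)$.

Suppose first that $\dim U\geq3$. Call $p,p'\in P$ equivalent if $q(p-x)=q(p'-x)$ and $p-p'\perp U$. Each class lies on a line parallel to $U^\perp$, or is a single point. It has at most two points unless this line lies in a level set of $q(\cdot-x)$, and that forces the line to be a ray in the null hyperplane $x+U$. As this hyperplane has $o(N)$ points, there are more than $N/3>2M^2$ classes. So we can find pairwise inequivalent $p_1,\ldots,p_{2M}\in P$ at the same distance from $x$.

For each counted neighbour, the numbers $q(x'-p_l)$ take at most $M$ values. Hence at least $2M$ ordered pairs $l\neq l'$ satisfy $q(x'-p_l)=q(x'-p_{l'})$, that is,
$$\langle u,\,p_l-p_{l'}\rangle=0 .$$
So one of these equations holds for at least $\nu(W)/(2M)$ of the counted neighbours. It defines a hyperplane in the parameter space. This hyperplane does not contain $W$, because $p_l-p_{l'}$ is not orthogonal to $U$. It therefore cuts $W$ in a variety of dimension $j-1$ and degree at most $\deg W$. For $j=1$ we get $\nu(W)\ll M\deg W$ from (i), and the case $j=2$ reduces to the case $j=1$. The same argument applies if $\dim U'\geq3$.

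Now suppose that $\dim U,\dim U'\leq2$. By property (b), each of $u$ and $w$ takes $O(K)$ values. Let $j=1$. If $\dim U=2$, each value of $u$ is annihilated by a linear form which does not vanish on $U$, so it occurs $O(\deg W)$ times. The same holds for $w$ if $\dim U'=2$. If both dimensions are at most one, then $\nu(W)\ll1$ by (a). Let $j=2$. The form $q$ does not vanish identically on any real plane. So, given $u$, the point $y'$ lies on a plane curve $q(y'-y)=q(u)$ of degree at most two, and Lemma \ref{flats}(i) gives $\nu(W)\ll KM$. This proves (ii).

In (iii), any two counted neighbours, possibly equal, satisfy
\begin{equation}\label{iso}
\langle u_1,u_2\rangle=\langle w_1,w_2\rangle .
\end{equation}
If they all have different $u$, then $\nu(W)\leq N$. Otherwise let $u_1=u_2$ and $e=w_1-w_2\neq0$. By \eqref{iso}, $e$ is orthogonal to every $w$, and in particular is null. So all the points $y'$ lie in the null hyperplane $y+e^\perp$, and by property (c) there are at most $2R$ of them.

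Fix $y'$. By \eqref{iso} again, the differences of the corresponding vectors $u$ are null and orthogonal to these vectors. So if there is more than one corresponding point $x'$, they all lie on one ray whose null hyperplane contains $x$. By (c) there are $O(R^{1/3})$ of them. Altogether,
$$\nu(W)\ll N+R^{4/3}=N+\sqrt N\,(\sqrt N)^{1/3}\,\Pi^{2/3}\ll KD. \qedhere$$
\end{proof}

Since $M\leq D$, the parameters of the neighbours of $z$ satisfy the hypotheses of Proposition \ref{conc} with $n=4$ and $A=O(K/D)$. Take $V_0$ to be the zero set of a polynomial, and sum over its components, for which $i=2$. Using Lemma \ref{count}(i) once more, we obtain:
\begin{equation}\label{locbound}
\parbox{0.8\textwidth}{a non-zero polynomial of degree at most $D$ on $F_z$ vanishes on $F_z\cap F_{z'}$ for only $O(KD^2)$ neighbours $z'$ of $z$.}
\end{equation}

Next, apply Proposition \ref{conc} with $n=5$, $V_0=\Sk_5$ and $A=O(1)$ to the points $\xi(z)$, $z\in X$. We have $|X|\leq D^4$. Hypothesis (i) follows from Lemma \ref{flats}(i), because $(x,y)$ is a linear function of $\xi(z)$ in an affine chart.

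For hypothesis (ii), consider the pairs $(x,y)$ with $\xi(z)$ in a linear subspace of $\Sigma_5$. By \eqref{polar}, those with the same $x$ have their points $y$ at pairwise zero distance, hence on one ray. So there are at most $2MN\ll D^3$ such pairs.

Let $E$ be the union of the flats $F_z$, $z\in X$. Let $d_i$ be the total degree of the $(6+i)$-dimensional components of its $D$-envelope, for $0\leq i\leq4$. Each flat lies in one of these components, so Proposition \ref{conc} gives $|X|\ll\sum_i d_iD^i$. By Lemma \ref{hilb}(i),
\begin{equation}\label{glob}
h_E(D)\gg\max_i\,d_iD^{6+i}\gg|X|D^6 .
\end{equation}

Choose a random subset $X'\subseteq X$, taking each element independently with a small constant probability $\theta$. By the Markov and Chernoff inequalities, with positive probability $|X'|\leq2\theta|X|$ and every $z\in X$ has at least $\theta\delta/2$ neighbours in $X'$. The union $E'$ of the flats of $X'$ then has
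$$h_{E'}(D)\leq2\theta|X|\binom{D+6}6 .$$
By \eqref{glob}, this is less than $h_E(D)$ if $\theta$ is small enough. So some polynomial of degree at most $D$ vanishes on $E'$, but not identically on $F_z$ for some $z\in X$. Now \eqref{locbound} gives $\theta\delta/2\ll KD^2\ll NK$, as required. \qed

\subsection{Proof of Proposition \ref{conc}}\label{last}
We begin with the lemma on Hilbert functions.

\begin{proof}[Proof of Lemma \ref{hilb}]
Let $c$ be the codimension of $V$. The case $c=0$ is trivial. Take $c$ generic linear combinations $p_1,\ldots,p_c$ of the given polynomials. The components of $V$ are still components of their zero set. Take generic linear coordinates $(x,y)\in\C^k\times\C^c$, and let $\mathbb K=\C(x)$. Over $\mathbb K$, the components of $V$ become isolated zeros of $p_1,\ldots,p_c$, of total degree $\deg V$. Let $\mathcal A$ be the product of the local rings of $\mathbb K[y]/(p_1,\ldots,p_c)$ at these zeros.

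Write $p_l(y)-p_l(y')=\sum_jp_{lj}(y,y')(y_j-y'_j)$. By the duality theorem of Scheja and Storch, \cite{SS}, the image of the Bezoutian $\det(p_{lj})$ in $\mathcal A\otimes_{\mathbb K}\mathcal A$ equals $\sum a_l\otimes b_l$ for two bases $(a_l)$, $(b_l)$ of $\mathcal A$. Hence $\mathcal A$, and any quotient $\mathcal B$ of it, has a $\mathbb K$-basis of monomials in $y$ of degree at most $ct$. Multiplying them by monomials in $x$, we see that for an integer $C>c$ the polynomials of degree at most $Ct$ span in $\mathcal B$ a complex space of dimension at least
\begin{equation}\label{span}
\dim_{\mathbb K}\mathcal B\cdot\binom{(C-c)t+k}{k}.
\end{equation}

Taking for $\mathcal B$ the reduced quotient gives $h_V((c+1)t)\gg t^k\deg V$. For a graded monomial order, $h_V(t)$ counts the standard monomials of degree at most $t$, and divisors of standard monomials are standard. Dividing all exponents by $c+1$ and rounding down shows that $h_V((c+1)t)\ll h_V(t)$. This proves (i).

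For (ii), let $(\mathcal O,\mathfrak m)$ be the local ring of the ambient space along $V$. Suppose that the polynomials of degree at most $Ct$ vanishing on $V$ do not span $\mathfrak m/\mathfrak m^2$. Then they all lie in an ideal $\mathfrak q$ of colength two, with $\mathfrak m^2\subseteq\mathfrak q\subset\mathfrak m$. The ring $\mathcal B=\mathcal O/\mathfrak q$ is a quotient of $\mathcal A$, and $\dim_{\mathbb K}\mathcal B=2\deg V$. Therefore $h_V(Ct)$ is at least the quantity \eqref{span}. For a large constant $C$ this contradicts \eqref{chardin}.
\end{proof}

The next lemma says that the flats in $V$ either belong to a family of small degree which sweeps $V$ out, or lie in a proper subvariety of controlled degree. We use Kleiman's theorem, \cite{K}: on a homogeneous space in characteristic zero, a generic translate of one subvariety meets another in the expected dimension, and transversally along their smooth loci.

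\begin{lemma}\label{sweep}
Let $V\subset\Sk_n$ be an irreducible component of the zero set of some polynomials of degree at most $t$, with $\dim V=m+i$ and $1\leq i\leq r-1$. There are a polynomial $f$ of degree $O(t)$, not vanishing identically on $V$, and a variety $W\subset\Sigma_n$ containing every $\xi$ such that $F_\xi\subset V$ and $f|_{F_\xi}\not\equiv0$. Either $W$ is empty, or it has pure dimension $i$ and degree at most $2\deg V$, or $i=r-1$ and $W$ is an $r$-dimensional linear subspace.
\end{lemma}

\begin{proof}
Let $c=r-i$ be the codimension of $V$. By Lemma \ref{hilb}(ii), choose $p_1,\ldots,p_c$ of degree $O(t)$ vanishing on $V$, and a $c\times c$ minor $f_0$ of their Jacobian which does not vanish identically on $V$. Near each point of $V^\circ=V\setminus\{f_0=0\}$, their zero set coincides with $V$.

The flats through a matrix $Z$ have parameters $[a:Za]$, where $[a]\in\PP^r$. The direction space of such a flat consists of the contractions $T(a,\cdot,\cdot)$ of alternating $3$-forms $T$. Let $\partial_T$ be the derivative in $Z$ along $T(a,\cdot,\cdot)$, with $a$ held fixed. Let $J_k\subset V^\circ\times\PP^r$ be defined by the vanishing of all derivatives $\partial_{T_1}\cdots\partial_{T_s}p_l$ with $1\leq s\leq k$. Then $J=\bigcap_kJ_k$ is the set of $(Z,[a])$ whose flat lies in $V$.

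\smallskip
{\em The generic fibre of $J$.} The equations of $J_1$ are linear in $a$. They say that each $dp_l(Z)$, viewed as a bivector, has the form $a\wedge v$. These bivectors are linearly independent. So a fibre of $J_1$ over $V^\circ$ is empty, a point, or a line, and it can be a line only if $c=1$.

Work in an affine chart of $\PP^r$, with coordinates $a_1,\ldots,a_r$. Let $\mathcal O$ be the local ring of $\Sk_n$ along $V$. Let $\mathfrak a_k\subset\mathcal O[a_1,\ldots,a_r]$ be generated by the $p_l$ and the equations of $J_k$. The $p_l$ generate the maximal ideal of $\mathcal O$. So the quotient by $\mathfrak a_1$ is zero, or the field $\C(V)$, or a polynomial ring in one variable over it. The additional equations of $J_2$ are quadratic in $a$. Hence either $\mathfrak a_2=\mathfrak a_1$, or the quotient by $\mathfrak a_2$ has dimension at most two over $\C(V)$.

In all cases $\mathfrak a_k=\mathfrak a_{k+1}$ for some $k\leq4$. This ideal is stable under all $\partial_T$, so the chain is constant from there on. Thus $J=J_4$ over a dense open subset of $V$. Over such a subset, either all fibres have at most two points, or all are lines.

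\smallskip
{\em The choice of $f$ and $W$.} The set $J_4$ is defined by $O(1)$ forms of degree at most $4$ in $a$, whose coefficients have degree $O(t)$ in $Z$. By generic flatness and Noetherian induction, the space of all such systems of forms has a fixed finite stratification, over each stratum of which the zero scheme is flat. The generic point of $V$ maps into one stratum. So there is a polynomial $f_1$ of degree $O(t)$, not vanishing identically on $V$, such that $J_4$ is flat over $V_f=V\setminus\{f=0\}$, where $f=f_0f_1$. Every component of $J_4$ over $V_f$ then dominates $V$, and so $J=J_4$ over $V_f$.

Let $W$ be the closure of the set of $\xi$ with $F_\xi\subset V$ and $f|_{F_\xi}\not\equiv0$, and assume that it is not empty. The part of $J$ over $V_f$ is a dense open subset of the bundle of flats $F_\xi$ over $W\cap\Sigma_n^\circ$. So if the generic fibre of $J$ is finite, $W$ has pure dimension $i$. If it is a line, then $i=r-1$ and $W$ is irreducible of dimension $r$.

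\smallskip
{\em The fibre is a line.} Take a generic $\xi\in W$ and a generic $Z\in F_\xi$. Then $W$ contains a line through $\xi$ inside the subspace $\{[a:Za]\}$. The lines of $\Sigma_n$ through $\xi$ form a smooth quadric of dimension $2r-2$. Those inside $\{[a:Za]\}$ form a generic member of one of its two families of $(r-1)$-dimensional linear subspaces. By Kleiman's theorem, such a subspace misses any given subvariety of dimension less than $r-1$. So the lines through $\xi$ in $W$ form a family of dimension at least $r-1$, and they cover $W$. Thus $W$ is a cone at each of its generic points, and is therefore linear.

\smallskip
{\em The fibre is finite.} Choose generic $Z_0\in\Sk_n$ and $g_1,\ldots,g_i\in\C^n$, and a generic $h\in\C^n$ orthogonal to all $g_l$. Let $L\subset\Sigma_n$ be given by
$$(b-Z_0a)\cdot g_l=0,\qquad l=1,\ldots,i .$$
This is the section of $\Sigma_n$ by the orthogonal complement of a generic $i$-dimensional isotropic subspace. It is irreducible, since $i\leq n-2$. By Kleiman's theorem for $SO(2n)$, it meets $W$ in $\deg W$ distinct points, all in $\Sigma_n^\circ$.

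These points satisfy $h\cdot a\neq0$. Indeed, $L\cap\{h\cdot a=0\}$ has codimension $i+1$. It is a generic translate of a fixed variety under the group generated by $GL_n$ and the maps $(a,b)\mapsto(a,b+Za)$, and this group is transitive on $\Sigma_n^\circ$.

For such a point $\xi=[a:b]$, the vector $v=(b-Z_0a)/(h\cdot a)$ is orthogonal to $a$ and to all $g_l$. So the matrix $Z_0+vh^T-hv^T$ lies in $F_\xi$, hence in $V$. It also lies in the affine space
$$\Lambda=Z_0+\{vh^T-hv^T:\ v\cdot g_1=\cdots=v\cdot g_i=0\},$$
of dimension $n-i-1=c$. As $Z_0$ is generic, $\Lambda$ meets $V$ in at most $\deg V$ points, and over each of them $J$ has at most two points. Hence $\deg W\leq2\deg V$.
\end{proof}

We can now prove Proposition \ref{conc}. Let $\mu(V)$ be the number of $\xi\in X$ with $F_\xi\subset V$. Let $\kappa_i$ be the supremum of $\mu(V)/(AD^i\deg V)$ over irreducible $V\subseteq V_0$ of dimension $m+i$, or zero if there are no such $V$. These numbers are finite, and $\kappa_0,\kappa_r\leq1$.

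Let $\lambda$ be a large integer, and put $\lambda_i=\lambda^{2(r-i)+1}$. Take such a $V$ with $1\leq i\leq r-1$, and let $t=\lambda_iD$. There are two possibilities.

If $V$ is a component of its $t$-envelope, apply Lemma \ref{sweep}. By hypotheses (i) and (ii), $W$ contains $O(AD^i\deg V)$ points of $X$. The other flats lie in $V\cap\{f=0\}$, which has dimension $m+i-1$ and degree $O(t\deg V)$. So
$$\frac{\mu(V)}{AD^i\deg V}\ll 1+\lambda_i\kappa_{i-1}.$$

Otherwise $V$ lies in a component $V'$ of its $t$-envelope, of dimension $m+j$ with $j>i$. Since $t\geq D$, we have $V'\subseteq V_0$. By Lemma \ref{hilb}(i) and \eqref{chardin},
$$t^{m+j}\deg V'\ll h_{V'}(t)\leq h_V(t)\ll t^{m+i}\deg V .$$
As $\mu(V)\leq\mu(V')$, it follows that
$$\frac{\mu(V)}{AD^i\deg V}\ll\lambda_i^{i-j}\kappa_j .$$

So, for an absolute constant $C\geq1$ independent of $\lambda$,
$$\kappa_i\leq C\Bigl(1+\lambda_i\kappa_{i-1}+\max_{j>i}\lambda_i^{i-j}\kappa_j\Bigr),\qquad 1\leq i\leq r-1 .$$
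Define weights by $\omega_0=1$ and $\omega_i=\lambda\lambda_i\omega_{i-1}$. Then $\omega_j/\omega_i\leq(\lambda_i/\lambda)^{j-i}$ for $j>i$. Hence $\kappa=\max_i\kappa_i/\omega_i$ satisfies $\kappa\leq C(1+2\kappa/\lambda)$. Taking $\lambda=\lceil4C\rceil$ gives $\kappa\leq2C$, so every $\kappa_i$ is $O(1)$. This proves Proposition \ref{conc}, and with it Theorem \ref{thmp}. \qed

\end{document}
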